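# A short proof that Moon–Taguchi finiteness fails in equal characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Xu used moduli of $\mathcal D$-elliptic sheaves to construct smooth projective curves over $\mathbf F_p$ that have geometrically connected étale Galois covers with group $\mathrm{SL}_2(\mathbf F_{p^r})$ for all $r\ge4$. We give a short elementary proof with explicit curves. It consists of solving one second-order Frobenius difference equation at infinity. The same method gives $\mathrm{SL}_n(\mathbf F_{p^r})$ for every $n$, which Luo and Xu left open.

## 1. Introduction

Let $X$ be a smooth projective geometrically connected curve over $\mathbf F_p$, and put $\overline X=X\otimes\overline{\mathbf F}_p$. A continuous representation $\rho$ of $\pi_1(X)$ is *geometric* if $\rho(\pi_1(\overline X))=\rho(\pi_1(X))$. A conjecture of Moon and Taguchi [MT] predicts, in particular, that for each $n$ there are only finitely many isomorphism classes of semisimple geometric representations $\pi_1(X)\to\mathrm{GL}_n(\overline{\mathbf F}_p)$.

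### Previous results

Moon and Taguchi proved finiteness for representations with solvable image. Luo [Lu] proved it for coefficients of characteristic $\ell\ne p$, provided $\ell$ is odd or $n=2$. In the other direction, Laszlo [Ls] and Yang [Ya] found representations into $\mathrm{SL}_2(\mathbf F_{2^d}[[s]])$ with infinite geometric image for certain genus-two curves in characteristic two. Luo and Xu disproved the conjecture for every $p$.

> **Theorem (Luo–Xu [LX, Theorem 1.7]).** For every prime $p$ there is a smooth projective geometrically connected curve $X/\mathbf F_p$ that admits, for every $r\ge4$, a continuous absolutely irreducible geometric representation $\pi_1(X)\to\mathrm{GL}_2(\overline{\mathbf F}_p)$ with image isomorphic to $\mathrm{SL}_2(\mathbf F_{p^r})$. There are infinitely many pairwise geometrically non-isomorphic such curves.

Theirs is the only proof I know of. It uses:

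- the smoothness and properness of moduli spaces of $\mathcal D$-elliptic sheaves, due to Laumon, Rapoport and Stuhler;
- Lafforgue's determinant morphism;
- the description of connected components by Drinfeld and Papikian.

It then needs a choice of auxiliary primes, a scalar twist, and a separate tower to obtain infinitely many curves. Higher rank is stated as an expectation in [LX, Remark 1.9]. (Luo and Xu also deduce a finiteness theorem for liftable representations from Abe's work. That result is independent of the theorem above and is not treated here.)

### What is new

**Theorem 1.** *Let $p$ be a prime and $N\ge 2p+2$. Put $x_i=-\sum_{j\ge0}z^{ip^j}\in\mathbf F_p[[z]]$, so that*
$$x_i^p-x_i=z^i.$$
*Let $X_N$ be the smooth projective curve over $\mathbf F_p$ with function field $F=\mathbf F_p(z,x_1,\dots,x_N)$. Then $X_N$ is geometrically connected, and for every power $q\ge4$ of $p$ there is a continuous homomorphism*
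$$\pi_1(X_N)\longrightarrow\mathrm{SL}_2(\mathbf F_q)$$
*whose restriction to $\pi_1(\overline X_N)$ is surjective. The genera of the $X_N$ are unbounded.*

This contains the whole Luo–Xu theorem. The natural representation of $\mathrm{SL}_2(\mathbf F_q)$ is absolutely irreducible, because $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ have no common eigenline. Curves of different genera are not geometrically isomorphic. The range $r\ge4$ is also enlarged to $p^r\ge4$.

The entire proof of Theorem 1 is Section 2. Besides the Jacobian criterion and Bézout's theorem, it uses three textbook facts:

- $\mathbf P^1$ is simply connected over $\overline{\mathbf F}_p$.
- $\mathrm{SL}_n(\mathbf F_q)$ is generated by elementary matrices, and is perfect unless $n=2$ and $q\le3$.
- If $Q$ is a power of $p$ and $p\nmid N$, the curve $x^Q-x=z^N$ has genus $(Q-1)(N-1)/2$ [St, Proposition 6.4.1].

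Section 3, which is not needed for Theorem 1, extends the argument to every rank.

**Theorem 2.** *Let $p$ be a prime and $n\ge3$. There are smooth projective geometrically connected curves $X/\mathbf F_p$ of arbitrarily large genus with the following property. For every $q=p^r$ with $r\ge1$, there is a continuous homomorphism $\pi_1(X)\to\mathrm{SL}_n(\mathbf F_q)$ whose restriction to $\pi_1(\overline X)$ is surjective.*

### The idea and its sources

We construct covers of the affine line from the equation $\sigma^2y-f\,\sigma y+y=0$, where $\sigma$ is Frobenius and $f\in\mathbf F_q[z]$ is monic of degree $2p-2$. At infinity, one solution is a power series. Reduction of order gives a second solution from an Artin–Schreier equation with a pole of order $2p+2$. This order does not depend on $q$, so a single curve absorbs the ramification for all $q$. The values $f(0)$ and $f(1)$ remain free, and we use them to force the Galois group to be $\mathrm{SL}_2(\mathbf F_q)$.

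Constructing covers from Frobenius equations goes back to Lang [La] and Nori [No]. Finding elements of their Galois groups by specialization is a method of Matzat; see [AM, Theorem 3.4]. Removing ramification by base change is in the spirit of Abhyankar's lemma. Luo and Xu also use perfectness to preserve monodromy under base change. The new ingredient is the uniform computation at infinity in Step 2.

## 2. Proof of Theorem 1

Put $k=\mathbf F_q$, with $q=p^r$. For an $\mathbf F_p$-algebra $R$, write $R_k=R\otimes_{\mathbf F_p}k$. Define a $k$-algebra endomorphism of $R_k$ by
$$\sigma(a\otimes c)=a^p\otimes c.$$
Galois groups will act on the first factor, so their actions are $k$-linear and commute with $\sigma$.

**Lemma.** *Let $n\ge1$ and $f_0,\dots,f_{n-1},w\in R_k$, with $f_0$ a unit. The equation*
$$\sigma^ny+f_{n-1}\,\sigma^{n-1}y+\dots+f_0\,y=w$$
*defines a finite étale $R$-scheme of degree $q^n$.*

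*Proof.* Let $y_1,\dots,y_r$ be the coordinates of $y$ in an $\mathbf F_p$-basis of $k$. The equation becomes a system
$$y_i^{p^n}+(\text{terms of lower total degree})=0\qquad(1\le i\le r)$$
over $R$, so the scheme is finite. The Jacobian matrix is the matrix of multiplication by $f_0$, so the scheme is étale. The system has no solutions at infinity, so each geometric fibre has $p^{nr}$ points by Bézout's theorem. ∎

Put $K=\mathbf F_p(z)$, $t=1/z$ and $K_\infty=\mathbf F_p((t))$. Fix separable closures $K^s\subset K_\infty^s$ and a $K$-embedding $F\subset K^s$. Let $\Gamma=\mathrm{Gal}(K^s/K)$. Let $I$ be the inertia group of $K_\infty^s/K_\infty$, viewed as a subgroup of $\Gamma$.

### Step 1. The representation

Choose $\lambda\in k^\times$ of order $q-1$ and $\mu\in\mathbf F_{q^2}^\times$ of order $q+1$. Then $\mu+\mu^{-1}=\mu+\mu^q$ lies in $k$. Choose $a,b\in k$ so that the monic polynomial $f=z^{2p-2}+az+b$ satisfies
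$$f(0)=\lambda+\lambda^{-1},\qquad f(1)=\mu+\mu^{-1}.$$
Let $V$ be the set of solutions in $(K^s)_k$ of
$$\sigma^2y-f\,\sigma y+y=0.\tag{1}$$
By the Lemma with $R=\mathbf F_p[z]$, the set $V$ is a two-dimensional $k$-vector space, and it contains every solution in $(K_\infty^s)_k$. The Lemma also shows that the action
$$\rho:\Gamma\longrightarrow\mathrm{GL}(V)$$
is continuous and unramified away from $\infty$. Put $G=\rho(\Gamma)$.

Let $A,B\in G$ be the images of Frobenius elements at $z=0$ and $z=1$. For $c\in\{0,1\}$, reduction at a place above $z=c$ identifies $V$ with the solutions of $\sigma^2y-f(c)\,\sigma y+y=0$ in $(\overline{\mathbf F}_p)_k$. On these solutions Frobenius acts as $\sigma$. Hence
$$A^2-(\lambda+\lambda^{-1})A+1=0,\qquad B^2-(\mu+\mu^{-1})B+1=0.\tag{2}$$

### Step 2. Solving the equation at infinity

We have $(K_\infty)_k=k((t))$, and on this field $\sigma$ is the substitution $t\mapsto t^p$. For $y=t^2h$, equation (1) reads
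$$h(t)=t^{2p-2}f\cdot h(t^p)-t^{2p^2-2}\,h(t^{p^2}),\qquad\text{where } t^{2p-2}f\in1+t\,k[t].$$
Take $h=1+h_1t+h_2t^2+\cdots$. The constant terms agree. For $j\ge1$, the coefficient of $t^j$ on the right involves only the $h_i$ with $i<j$. So the $h_j\in k$ are determined recursively, and we obtain a solution
$$y\in t^2\,(1+t\,k[[t]]).$$

To find a second solution, write
$$w:=\frac1{y\,\sigma y}=\sum_{i=1}^{2p+2}c_iz^i+w_0,\qquad c_i\in k,\quad w_0\in k[[t]].$$
By the Lemma with $R=\mathbf F_p[[t]]$, the equation $\sigma u_0-u_0=w_0$ has a solution $u_0\in(K_\infty^s)_k$ fixed by $I$. Then
$$u=u_0+\sum_{i=1}^{2p+2}x_i\otimes c_i\qquad\text{satisfies}\qquad\sigma u-u=w.$$
Substituting $\sigma^2u=\sigma u+\sigma w$ and $u=\sigma u-w$ gives
$$\sigma^2(uy)-f\,\sigma(uy)+uy=(\sigma u)(\sigma^2y-f\,\sigma y+y)+(\sigma w)(\sigma^2y)-wy.$$
This is zero, since $(\sigma w)(\sigma^2y)=1/\sigma y=wy$. Thus $uy\in V$.

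The Wronskian $W(v,v')=v\,\sigma v'-v'\,\sigma v$ is $k$-bilinear, alternating and Galois-equivariant. It satisfies $W(y,uy)=y\,(\sigma y)\,w=1$. Hence $y,uy$ is a basis of $V$, and for every $g\in\Gamma$,
$$\det\rho(g)=W(gy,g(uy))=g\,W(y,uy)=1.$$
So $G\subset\mathrm{SL}_2(k)$.

An element $g\in I$ fixes $y$ and $u_0$, and $gx_i-x_i\in\mathbf F_p$. In the basis $y,uy$ we therefore have
$$\rho(g)=\begin{pmatrix}1&\sum_{i=1}^{2p+2}c_i\,(gx_i-x_i)\\0&1\end{pmatrix}\qquad(g\in I).\tag{3}$$

### Step 3. The image is $\mathrm{SL}_2(k)$

By (2) and $\det\rho=1$, the eigenvalues of $A$ are $\lambda^{\pm1}$, and they are distinct because $q\ge4$. The eigenvalues of $B$ are $\mu^{\pm1}\notin k$. So $B$ fixes no line of $V$, and in particular it does not commute with $A$.

If $\rho(I)$ were trivial, then $\rho$ would be unramified on all of $\mathbf P^1$. It would factor through $\mathrm{Gal}(\overline{\mathbf F}_p/\mathbf F_p)$, and $G$ would be cyclic. Hence $\rho(I)\ne1$, and by (3) the group $G$ contains a nontrivial unipotent element.

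Let $\Omega$ be the set of lines of $V$ fixed by some nontrivial unipotent element of $G$. It is nonempty and $G$-stable. We claim that it contains an eigenline of $A$.

Put $d=\gcd(2,q-1)$. A nonscalar power of $A$ fixes only the two eigenlines of $A$. So every orbit of $\langle A\rangle$ on the other $q-1$ lines has size $(q-1)/d$. A nonscalar power of $B$ fixes no line, because $\mu^j\in k$ forces $\mu^j=\pm1$. So every orbit of $\langle B\rangle$ has size $(q+1)/d$. These two sizes are coprime. If $\Omega$ contained neither eigenline of $A$, we would get
$$q-1\ \ge\ |\Omega|\ \ge\ \frac{(q-1)(q+1)}{d^2},$$
which is false for $q\ge4$. This proves the claim.

In a suitable basis, $G$ therefore contains both $\mathrm{diag}(\lambda,\lambda^{-1})$ and $\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ for some $c\ne0$. By conjugation it contains $\left(\begin{smallmatrix}1&cs^2\\0&1\end{smallmatrix}\right)$ for all $s\in k$. Every element of a finite field is a sum of two squares, so $G$ contains all unipotent elements fixing the first coordinate line $\ell$. Conjugating by $B$ gives all unipotent elements fixing the line $B\ell\ne\ell$. In a basis adapted to these two lines, these are the upper and lower elementary matrices. Hence $G=\mathrm{SL}_2(k)$.

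### Step 4. Passing to $X_N$

By definition $F$ embeds in $\mathbf F_p((z))$. So its constant field is $\mathbf F_p$, and $X_N$ is geometrically connected.

Put $\Delta=\mathrm{Gal}(K^s/F\overline{\mathbf F}_p)$. The field $F\overline{\mathbf F}_p$ is a compositum of Artin–Schreier extensions and constant extensions of $K$. Hence $\Delta$ is normal in $\Gamma$ with solvable (indeed abelian) quotient. Since $G$ is perfect, $\rho(\Delta)=G$.

Inertia groups fix $\overline{\mathbf F}_p$, so the inertia groups of $F$ above $\infty$ are the $\Gamma$-conjugates of $I\cap\Delta$. By (3), $\rho$ is trivial on them. Thus the restriction of $\rho$ to $\mathrm{Gal}(K^s/F)$ is unramified everywhere and factors through $\pi_1(X_N)$. The image of $\pi_1(\overline X_N)$ is $\rho(\Delta)=\mathrm{SL}_2(k)$.

Finally, for $p\nmid N$ the curve $X_N$ covers the curve $x^p-x=z^N$. Its genus is therefore at least $(p-1)(N-1)/2$. This proves Theorem 1. ∎

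## 3. Higher rank: proof of Theorem 2

We keep the general notation of Section 2 and follow the same four steps. Fix $n\ge3$ and put
$$\varepsilon=(-1)^n,\qquad Q=p^{2n-2},\qquad D=2(p^{n-1}-1),\qquad e=\frac D{p-1},\qquad E=ep+2.$$
Now take $x_i=-\sum_{j\ge0}z^{iQ^j}$, so that $x_i^Q-x_i=z^i$. For any $N\ge E$, let $X$ be the smooth projective curve with function field $F=\mathbf F_p(z,x_1,\dots,x_N)$. It does not depend on $q$.

### Step 1. The representation

Put $k'=\mathbf F_{q^{n-1}}$ and
$$m=\frac{q^{n-1}-1}{q-1},\qquad M=qm+1=\frac{q^n-1}{q-1}.$$
Let $\lambda$ generate $k'^\times$. Its norm to $k$ is $\lambda^m$. Let $\mu\in\mathbf F_{q^n}^\times$ have order $M$. It has norm $1$, and it has degree $n$ over $k$ because $M>q^{n-1}$.

Let $P_0\in k[T]$ be the product of $T-\lambda^{-m}$ and the minimal polynomial of $\lambda$ over $k$. Let $P_1$ be the minimal polynomial of $\mu$ over $k$. Both are monic and squarefree of degree $n$, with constant term $\varepsilon$. Define $f_i\in k[z]$ by
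$$\sum_{i=0}^nf_iT^i=(1-z)P_0(T)+zP_1(T)-\varepsilon(z^D-z)T.$$
Then $f_n=1$ and $f_0=\varepsilon$. The polynomial $-\varepsilon f_1$ is monic of degree $D$, and $\deg f_i\le1$ for $i\ge2$.

By the Lemma, the solutions of $\sum_i f_i\,\sigma^iy=0$ form an $n$-dimensional representation $\rho:\Gamma\to\mathrm{GL}(V)$, unramified away from $\infty$. Define $G$, $A$ and $B$ as before.

As in Section 2, $P_0(A)=P_1(B)=0$. For each irreducible factor $P$ of $P_0$ or $P_1$, the Lemma shows that $P(\sigma)$ has nonzero kernel on $(\overline{\mathbf F}_p)_k$. So $P_0$ and $P_1$ are the characteristic polynomials of $A$ and $B$.

### Step 2. Solving the equation at infinity

For $y=t^eh$, the equation becomes
$$h=-\varepsilon\sum_{i=1}^n t^{e(p^i-1)}f_i\,\sigma^ih.$$
The coefficient of $\sigma h$ lies in $1+t\,k[t]$, and the other coefficients lie in $t\,k[t]$. The same recursion as before gives a solution with $h\in1+t\,k[[t]]$.

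Write an arbitrary element of $V$ as $uy$, and define $v$ by $\sigma u-u=z^Ev$. Use the identities $\sum_if_i\,\sigma^iy=0$ and $\sigma^iu-u=\sum_{j<i}\sigma^j(z^Ev)$. After multiplication by $t^{2p^{n-1}}$, the equation for $uy$ becomes
$$\sum_{j=0}^{n-1}\beta_j\,\sigma^jv=0,\qquad \beta_j=t^{\,2p^{n-1}-Ep^j}\sum_{i>j}f_i\,\sigma^iy.\tag{4}$$
Our choice of $e$ and $E$ gives $\beta_{n-1}=\sigma^nh$ and $\beta_0=-\varepsilon h$. For $0<j<n-1$,
$$\mathrm{ord}_t\,\beta_j\ \ge\ 2p^{n-1}-Ep^j+ep^{j+1}-1\ =\ 2p^{n-1}-2p^j-1\ >\ 0.$$
By the Lemma, (4) defines a finite étale scheme over $\mathbf F_p[[t]]$. Its special fibre is $\sigma^{n-1}v=\varepsilon v$. This implies $\sigma^{2n-2}v=v$, so all points of the special fibre are defined over $\mathbf F_Q$. Hensel's lemma now gives $v\in\mathbf F_Q[[t]]_k$. We can therefore write
$$\sigma u-u=\sum_{i=1}^Ec_iz^i+w_0,\qquad c_i\in(\mathbf F_Q)_k,\quad w_0\in\mathbf F_Q[[t]]_k.\tag{5}$$

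Let $g\in I$. It fixes the right side of (5), so $gu-u$ is fixed by $\sigma$ and lies in $k$. Thus $\rho(g)$ fixes $y$ and acts trivially on $V/ky$. In other words, $\rho(g)$ is the identity or a transvection with centre $ky$.

Next put
$$u_1=\sum_{i=1}^E\ \sum_{j=0}^{2n-3}\sigma^j(c_ix_i).$$
Telescoping gives $\sigma u_1-u_1=\sum_ic_i(x_i^Q-x_i)=\sum_ic_iz^i$. So $u_0=u-u_1$ satisfies $\sigma u_0-u_0=w_0$, and by the Lemma it is fixed by $I$. Consequently,
$$\rho(g)=1\quad\text{whenever }g\in I\text{ fixes }F.\tag{6}$$

### Step 3. The image is $\mathrm{SL}_n(k)$

The character $\det\rho$ is unramified everywhere, so it factors through $\mathrm{Gal}(\overline{\mathbf F}_p/\mathbf F_p)$. Since $\det B=1$, it is trivial.

Identify $V$ with $k\oplus k'$ so that $A(c,x)=(\lambda^{-m}c,\lambda x)$. Then $A$ fixes exactly one line, namely $\ell=k\oplus0$, while $B$ fixes none. So $G$ is not abelian. As before, this forces $\rho(I)\ne1$, and $G$ contains a transvection.

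*The group $G$ is transitive on the $M$ lines of $V$.* The lines in $0\oplus k'$ form one $\langle A\rangle$-orbit, of size $m$. On the lines $k(1,x)$ with $x\ne0$, the element $A$ acts by $x\mapsto\theta x$, where $\theta=\lambda^{m+1}$. The order of $\theta$ is divisible by $m$, because $\lambda$ has order $m(q-1)$. So every $\langle A\rangle$-orbit other than $\{\ell\}$ has size divisible by $m$.

The element $B$ is similar to multiplication by $\mu$ on $\mathbf F_{q^n}$. So every $\langle B\rangle$-orbit has size $M/d$, where $d=|\langle\mu\rangle\cap k^\times|\le q-1<m$. Since $m$ and $M$ are coprime, a $G$-orbit not containing $\ell$ would have at least $mM/d>M$ elements. There is no such orbit, which proves transitivity.

*The group $G$ contains every transvection.* The transvections with centre $\ell$, together with the identity, are the maps
$$(c,x)\longmapsto(c+\varphi(x),x),\qquad\varphi\in\mathrm{Hom}_k(k',k).$$
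By transitivity, those in $G$ correspond to a nonzero additive subgroup $\Phi\subset\mathrm{Hom}_k(k',k)$. Conjugation by $A$ shows that $\Phi$ is stable under $\varphi(x)\mapsto\varphi(\theta x)$.

The order of $\theta$ is at least $m>q^{n-2}\ge|k'|^{1/2}$, so $\mathbf F_p[\theta]=k'$. As $\mathrm{Hom}_k(k',k)$ is one-dimensional over $k'$, the subgroup $\Phi$ is all of it. By transitivity again, $G$ contains all transvections. Hence $G=\mathrm{SL}_n(k)$.

### Step 4. Passing to $X$

The field $F\overline{\mathbf F}_p$ is Galois over $K$ and abelian over $\overline{\mathbf F}_p(z)$, so its Galois group over $K$ is solvable. Step 4 of Section 2 now applies, with (6) in place of (3). For $p\nmid N$, the genus of $X$ is at least $(Q-1)(N-1)/2$. This proves Theorem 2. ∎

### Products of simple groups

Following examples of Frey, Kani and Völklein [FKV], Moon and Taguchi asked whether an infinite product of groups $\mathrm{PSL}_n(\mathbf F_q)$, with $q$ ranging over powers of one prime, is the Galois group of an unramified regular extension of a global function field. Luo and Xu answered this for $n=2$ [LX, Corollary 1.8]. We obtain every $n$.

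**Corollary.** *For every prime $p$ and every $n\ge2$, some global function field with constant field $\mathbf F_p$ has an everywhere unramified Galois extension, regular over $\mathbf F_p$, with group $\prod_{p^r\ge4}\mathrm{PSL}_n(\mathbf F_{p^r})$.*

*Proof.* Take a curve $X$ from Theorem 1 or 2, and map $\pi_1(X)$ to this product. The subgroup $\pi_1(\overline X)$ surjects onto each factor, and the factors are pairwise non-isomorphic nonabelian simple groups. By Goursat's lemma it surjects onto every finite subproduct, and by compactness onto the whole product. The kernel in $\pi_1(X)$ defines the required extension. ∎
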